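\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Oscillatory Shears near Couette Flow]{An Elementary Proof of the
Instability of Oscillatory Shears near Couette Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sommerfeld paradox is the conflict between the linear stability of Couette
flow and its observed transition to turbulence. Li and Lin addressed it by
proving that certain oscillatory shears, arbitrarily close to Couette flow in
velocity, are linearly unstable at zero and at small viscosity. We give short
self-contained proofs of both statements. In the inviscid case, a reflection
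symmetry turns the eigenvalue problem into one real equation. This equation is
monotone in both parameters near the neutral mode, so the intermediate value
theorem gives the unstable curve. In the viscous case, one energy identity and
the maximum modulus principle take the place of the asymptotic theory of the
Orr-Sommerfeld equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Plane Couette flow is the setting of one of the oldest disagreements between
theory and experiment in fluid mechanics. The linear shear has no growing mode
at any Reynolds number, as Romanov proved \cite{Rom73}. In the laboratory it
nevertheless becomes turbulent once the Reynolds number is large. This is known
as the Sommerfeld paradox.

Li and Lin \cite{LL11} proposed that the transition starts from nearby shears,
whose deviation from Couette flow is small in velocity but of order one in
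vorticity. Their examples are
\begin{equation}
U_n(y)=y+\frac{A}{n}\sin(4n\pi y),\qquad
\frac1{8\pi}<A<\frac1{4\pi},\quad n=1,2,\dots. \label{Un}
\end{equation}
Their main theorem \cite[Theorem 3.2]{LL11} states that each $U_n$ has a curve
of unstable inviscid modes, issuing from a neutral mode whose wave number is at
least a constant times $n$. Its viscous counterpart \cite[Theorem 4.1]{LL11}
states that these modes survive at large Reynolds number. We prove both in full
as Theorems \ref{inviscid} and \ref{viscous}. The further results of
\cite{LL11}, on travelling waves and 3D shears, are not revisited.

Let us recall the available proofs. The inviscid theorem is deduced in
\cite{LL11} from a general criterion of Z. Lin \cite{Lin05} for monotone
shears. Criteria of this kind go back to the perturbation of a neutral mode by
Tollmien \cite{Tol35} and C. C. Lin \cite{Lin45}. That perturbation was
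justified in \cite{Lin03} by shooting, the Plemelj formula, and a contraction
mapping on a triangle of complex wave speeds. Kumar and O\.za\'nski \cite{KO23}
gave a simpler treatment, stated under a sign condition that $U_n$ does not
satisfy. They use a Lyapunov-Schmidt reduction, Fourier estimates, a Neumann
series, the Plemelj formula and Rouch\'e's theorem. For analytic monotone shears
there is also the Nyquist method \cite{BM99}. The viscous theorem is deduced in
\cite{LL11} from Wasow's complex asymptotic theory \cite{Was48}, after a study
of the Stokes lines. Later work on the half line, such as \cite{QR23}, also
proceeds by constructing asymptotic solutions.

Our inviscid proof starts from the fact that $U_n-\frac12$ is odd about the
middle of the channel. For wave speeds $c=\frac12+i\kappa$, a single Green
identity shows that the shooting function is real and gives both of its partial
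derivatives. Both are positive near the neutral mode, so its zeros form the
required curve. The neutral mode itself is found with a tent function. For the
viscous theorem we never construct an approximate mode. If there were no viscous
eigenvalue near an inviscid one, we could solve a forced viscous problem and
pass to the limit, with a force for which the inviscid problem has no solution.

Three comments place these arguments relative to earlier work.
\begin{enumerate}
\item The closest source is Z. Lin \cite{Lin03}. Besides using the shooting
function, he obtains purely growing modes of odd shears by following the sign of
an infinite determinant (Theorem 1.5 there). Odd symmetry is also exploited by
Chen and Morrison \cite{CM91}, and by H. Li and Zhao \cite{LZ24}, who follow a
purely imaginary eigenvalue through a Wronskian. Our simplification is to apply
the symmetry directly to the shooting function. No infinite determinant,
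principal value or complex fixed point is then needed.

\item Proving that isolated eigenvalues persist by compactness is a familiar
method in spectral theory \cite{VH82}; see \cite[Appendix A]{ACM25} for a
version designed for vanishing viscosity. We observe that the no-slip
Orr-Sommerfeld problem admits an elementary argument of this type, because the
energy bound is uniform in the viscosity despite the boundary layers.

\item The inviscid argument needs the symmetry, and does not recover the general
criterion of \cite{Lin05}. The viscous argument applies to every unstable mode
of every smooth shear. Neither argument uses a result from the papers above.
\end{enumerate}

Section 2 fixes the notation. Section 3 treats the inviscid problem and section
4 the viscous one. The Appendix supports a supplementary remark and is not
needed for either theorem.

\section{Mathematical Formulation}

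Let $U\in C^\infty[0,1]$ be a real shear profile, and let $\epsilon\ge0$ be the
reciprocal of the Reynolds number. As in \cite{LL11}, the profile is held fixed
when $\epsilon>0$. A perturbation with stream function
$\phi(y)e^{i\alpha(x-ct)}$, $\alpha>0$, solves the linearized equations if
\begin{equation}
T_{\epsilon,c}\,\phi:=(U-c)\Delta_\alpha\phi-U''\phi
+\frac{i\epsilon}{\alpha}\Delta_\alpha^2\phi=0,
\qquad \Delta_\alpha=\partial_y^2-\alpha^2. \label{T}
\end{equation}
For $\epsilon=0$ this is the Rayleigh equation, and we impose
\begin{equation}
\phi(0)=\phi(1)=0. \label{bcR}
\end{equation}
For $\epsilon>0$ it is the Orr-Sommerfeld equation, and we impose
\begin{equation}
\phi(0)=\phi(1)=\phi'(0)=\phi'(1)=0. \label{bcOS}
\end{equation}
If a nonzero solution exists, then $(\alpha,c)$ is an \emph{eigenmode} and $c$
is an \emph{eigenvalue}. The mode is \emph{unstable} if $\im c>0$ and
\emph{neutral} if $\im c=0$.

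Besides the basic theorems of real and complex analysis, we use two textbook
facts \cite{CL55}. First, the solution of a linear initial value problem is
analytic in any parameters on which the coefficients depend analytically.
Second, for real continuous $Q$, the lowest Dirichlet eigenvalue of
$L=-\partial_y^2+Q$ on $[0,1]$ is
\begin{equation}
\lambda_1=\min_{0\ne\varphi\in H^1_0}
\frac{\int_0^1(|\varphi'|^2+Q|\varphi|^2)\,dy}{\int_0^1|\varphi|^2\,dy},
\label{min}
\end{equation}
and it has an eigenfunction that is positive on $(0,1)$.

\section{Inviscid Linear Instability of the Oscillatory Shears}

In this section we assume that
\begin{equation}
U'>0,\qquad U(0)=0,\qquad U(1-y)=1-U(y), \label{odd}
\end{equation}
and we write
\[
V=U-\tfrac12,\qquad Q=U''/V,\qquad L=-\partial_y^2+Q .
\]
Both $V$ and $U''$ are odd about $y=\frac12$, and the only zero of $V$ is
simple. Hence $Q$ is smooth and even about $y=\frac12$. If $-\alpha^2<0$ is a
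Dirichlet eigenvalue of $L$, then $(\alpha,\frac12)$ is a neutral mode.

\begin{lemma}\label{curve}
Assume \eqref{odd}, $Q(\frac12)<0$, and $\lambda_1=-\alpha_*^2$ with
$\alpha_*>0$. Then on some interval $(\alpha_-,\alpha_*)$ there is a real
analytic function $\kappa(\alpha)>0$ such that
$(\alpha,\frac12+i\kappa(\alpha))$ is an eigenmode of the Rayleigh equation,
with an eigenfunction in $C^\infty[0,1]$. As $\alpha\uparrow\alpha_*$, we have
$\kappa(\alpha)\to0$, and the eigenfunctions converge in $C^1[0,1]$ to that of
the neutral mode $(\alpha_*,\frac12)$.
\end{lemma}

\begin{proof}
For $\alpha>0$ and $\kappa\ge0$, let $\phi\in C^\infty[0,1]$ solve
\begin{equation}
\phi''=p\phi,\quad \phi(0)=0,\quad\phi'(0)=1,\qquad
p=\alpha^2+\frac{U''}{V-i\kappa}, \label{ivp}
\end{equation}
and put $D(\alpha,\kappa)=\phi(1)$. Then $(\alpha,\frac12+i\kappa)$ is an
eigenmode exactly when $D(\alpha,\kappa)=0$. Since $|p|\le\alpha^2+|Q|$,
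dominated convergence shows that $p\in L^1(0,1)$ depends continuously on
$(\alpha,\kappa)$, including at $\kappa=0$. By Gronwall's inequality, so does
$\phi\in C^1[0,1]$. At $(\alpha_*,0)$, the solution is the positive
eigenfunction $\phi_*$ of $L$, and $D(\alpha_*,0)=0$.

\emph{Step 1: $D$ is real.} By oddness, $p(1-y)=\overline{p(y)}$. So
$\tilde\phi(y)=\overline{\phi(1-y)}$ also solves $\tilde\phi''=p\tilde\phi$,
with $\tilde\phi(0)=\overline D$, $\tilde\phi(1)=0$ and $\tilde\phi'(1)=-1$.
Take two values of $(\alpha,\kappa)$, indicated by subscripts. Integrating
$(\phi_1'\tilde\phi_2-\phi_1\tilde\phi_2')'$ gives
\begin{equation}
D_1-\overline{D_2}=\int_0^1(p_1-p_2)\,\phi_1\tilde\phi_2\,dy. \label{green}
\end{equation}
When the two values coincide, this says that $D$ is real.

\emph{Step 2: $D$ increases in both variables near $(\alpha_*,0)$.} Taking
difference quotients in \eqref{green}, we find
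\[
\partial_\alpha D=2\alpha\int_0^1\phi\tilde\phi\,dy\qquad(\kappa\ge0).
\]
This is positive at $(\alpha_*,0)$, and therefore nearby. In the same way, with
$v=V(y)$ as the variable of integration, we find for $\kappa>0$ that
\[
\partial_\kappa D=\int_{-1/2}^{1/2}K(v)g(v)\,dv,\qquad
K(v)=\frac{iv}{(v-i\kappa)^2},\quad
g=\frac{Q\phi\tilde\phi}{U'}\circ V^{-1}.
\]
Since $D$ is real, we may take the real part:
\begin{equation}
\partial_\kappa D=-\int_{-1/2}^{1/2}\frac{2\kappa v^2}{(v^2+\kappa^2)^2}\,\re g\,dv
-\int_{-1/2}^{1/2}\im K\,\im g\,dv. \label{Dk}
\end{equation}
Let $(\alpha,\kappa)\to(\alpha_*,0)$. Then $g$ tends in $C^1$ to a real function
$g_*$. The value $g(0)=Q(\frac12)|\phi(\frac12)|^2/U'(\frac12)$ is always real,
and $g_*(0)<0$. As $|K(v)|\le1/|v|$, the second integral in \eqref{Dk} is at
most $\|\im g'\|_\infty$ in absolute value, and this tends to zero. In the first
integral put $v=\kappa t$. Dominated convergence gives
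\[
\partial_\kappa D\longrightarrow
-g_*(0)\int_{-\infty}^{\infty}\frac{2t^2\,dt}{(1+t^2)^2}=-\pi g_*(0)>0 .
\]

\emph{Step 3: the curve.} Choose $0<\delta<\alpha_*$ so that, on
$[\alpha_*-\delta,\alpha_*]\times[0,\delta]$, we have $\partial_\alpha D>0$
everywhere and $\partial_\kappa D>0$ where $\kappa>0$. For each
$\eta\in(0,\delta]$ we have $D(\alpha_*,\eta)>0=D(\alpha_*,0)$. Hence
\[
D(\alpha,0)<0<D(\alpha,\eta)\qquad
\text{for all $\alpha<\alpha_*$ close enough to $\alpha_*$.}
\]
Taking $\eta=\delta$ gives a unique zero $\kappa(\alpha)\in(0,\delta)$ of
$D(\alpha,\cdot)$. Taking $\eta$ small shows that $\kappa(\alpha)\to0$ as
$\alpha\uparrow\alpha_*$, and then $\phi\to\phi_*$ in $C^1$. Finally, $D$ is
real analytic for $\kappa>0$, so $\kappa(\alpha)$ is real analytic by the
implicit function theorem.
\end{proof}

We can now prove the main theorem of \cite{LL11}.

\begin{theorem}\label{inviscid}
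There is a constant $c_0>0$, independent of $n$ and $A$, with the following
property. For each shear $U_n$ in \eqref{Un}, the Rayleigh equation has a
neutral mode $(\alpha_n,\frac12)$ with $\alpha_n\ge c_0n$. It also has a real
analytic curve of eigenmodes $(\alpha,c(\alpha))$, defined on an open interval
with right end point $\alpha_n$, such that
\[
\im c(\alpha)>0,\qquad \re c(\alpha)=\tfrac12,\qquad
\lim_{\alpha\uparrow\alpha_n}c(\alpha)=\tfrac12 .
\]
The eigenfunctions belong to $C^\infty[0,1]$. In particular, every $U_n$ is a
linearly unstable steady state of the 2D Euler equation.
\end{theorem}

\begin{proof}
Put $a=4\pi A\in(\frac12,1)$ and $s=4n\pi(y-\frac12)\in[-2n\pi,2n\pi]$. Then
\[
V=\frac{s+a\sin s}{4n\pi},\qquad Q=-(4n\pi)^2q(s),\qquad
q(s)=\frac{a\sin s}{s+a\sin s}.
\]
Thus \eqref{odd} holds, and $Q(\frac12)<0$ because $q(0)=a/(1+a)$. By Lemma
\ref{curve}, it remains to show that $\lambda_1\le-c_0^2n^2$.

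The denominator of $q$ is increasing. It equals $\pi$ at $s=\pi$, which is where
the numerator changes sign. Therefore
\[
q(s)>\frac a\pi\sin s\qquad\text{for } s\in(0,\pi)\cup(\pi,2\pi).
\]
Insert the tent $\varphi=\max(2\pi-|s|,0)$ in \eqref{min}. Since $q$ is even and
\[
\int_0^{2\pi}(2\pi-s)^2\,ds=\frac{8\pi^3}{3},\qquad
\int_0^{2\pi}(2\pi-s)^2\sin s\,ds=4\pi^2,
\]
we obtain
\[
-\frac{\lambda_1}{n^2}\ \ge\ \rho(a):=\frac6\pi\int_0^{2\pi}
\bigl[q(s)(2\pi-s)^2-1\bigr]ds\ >\ 12(2a-1).
\]
The last inequality holds for all $a\in[\frac12,1]$. So the continuous function
$\rho$ has a positive minimum $c_0^2$ on that interval, and
$\alpha_n=\sqrt{-\lambda_1}\ge c_0n$.
\end{proof}

\begin{remark}\label{band}
1) Step 2 also gives the limit of the slope
$\kappa'=-\partial_\alpha D/\partial_\kappa D$ at the neutral mode. This is the
classical Tollmien-Lin formula \cite{Tol35,Lin45} for an odd profile.

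2) The derivative $\partial_\kappa D$ is needed only to arrange the modes in a
curve ending at the neutral mode. Their existence is even easier. We know that
$D(\alpha,0)<0$ for $\alpha$ just below $\alpha_*$. As $\kappa\to\infty$, we
have $p\to\alpha^2$ uniformly, so $D(\alpha,\kappa)\to\alpha^{-1}\sinh\alpha>0$.
Thus $D(\alpha,\cdot)$ has a positive zero.

3) In fact $D(\alpha,0)<0$ on all of $(0,\alpha_*)$; see the Appendix. By 2),
every wave number in $(0,\alpha_n)$ is therefore unstable for $U_n$, in
agreement with \cite[Theorem 1.5]{Lin03}.
\end{remark}

\section{Viscous Linear Instability of the Oscillatory Shears}

In this section $U\in C^\infty[0,1]$ is any real profile, $\alpha>0$ is fixed,
and $\|\cdot\|$ is the norm of $L^2(0,1)$. The following lemma is all we need to
know about the limit $\epsilon\to0$.

\begin{lemma}\label{compact}
Let $\epsilon_j\to0^+$, let $c_j\to c$ with $\im c>0$, and let $f_j\to f$ in
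$C[0,1]$. Suppose that the functions $\phi_j\in C^4[0,1]$ are uniformly bounded,
satisfy \eqref{bcOS}, and solve $T_{\epsilon_j,c_j}\phi_j=f_j$. Then a
subsequence converges uniformly to a function $\phi\in C^2[0,1]$ that satisfies
\eqref{bcR} and solves $T_{0,c}\,\phi=f$.
\end{lemma}

\begin{proof}
Multiply the equation by $\overline{\phi_j}$, integrate by parts, and take the
imaginary part:
\[
\im c_j\,\bigl(\|\phi_j'\|^2+\alpha^2\|\phi_j\|^2\bigr)
+\frac{\epsilon_j}{\alpha}\|\Delta_\alpha\phi_j\|^2
=\im\int_0^1(f_j+U'\phi_j')\,\overline{\phi_j}\,dy .
\]
The right side is at most $C(1+\|\phi_j'\|)$, so $\|\phi_j'\|$ is bounded. By
the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to some $\phi$
satisfying \eqref{bcR}. Since $\epsilon_j\Delta_\alpha^2\phi_j\to0$ in the sense
of distributions on $(0,1)$, we have $T_{0,c}\,\phi=f$ in that sense. Dividing
by $U-c$, which does not vanish, shows that $\phi''\in C[0,1]$.
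\end{proof}

\begin{theorem}\label{viscous}
Let $(\alpha,c^0)$ be an unstable eigenmode of the Rayleigh equation for $U$.
For all sufficiently small $\epsilon>0$, the Orr-Sommerfeld equation has an
unstable eigenmode $(\alpha,c^\epsilon)$, and $c^\epsilon\to c^0$ as
$\epsilon\to0^+$. In particular, this holds for $U=U_n$ at every point of the
curve in Theorem \ref{inviscid}.
\end{theorem}

\begin{proof}
Solve the Rayleigh equation with $\phi(0)=0$ and $\phi'(0)=1$. The value
$\phi(1)$ is holomorphic in $\{\im c>0\}$, and it tends to
$\alpha^{-1}\sinh\alpha\ne0$ as $c\to i\infty$. So its zeros, the unstable
Rayleigh eigenvalues, are isolated. Let $B\subset\{\im c>0\}$ be any closed disc
centered at $c^0$ that contains no other Rayleigh eigenvalue. We show that $B$
contains an Orr-Sommerfeld eigenvalue for all small $\epsilon$. Since $B$ can be
arbitrarily small, the theorem then follows by letting $c^\epsilon$ be an
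eigenvalue nearest to $c^0$.

Let $\phi^0$ be an eigenfunction for $c^0$, and set
$f=(U-c^0)\overline{\phi^0}$. Then
\begin{equation}
T_{0,c^0}\,\phi=f\quad\text{has no solution $\phi\in C^2[0,1]$ satisfying
\eqref{bcR}.} \label{nosol}
\end{equation}
Indeed, multiplying by $\phi^0/(U-c^0)$ and integrating by parts twice would
give $0=\|\phi^0\|^2$.

Suppose that, along a sequence $\epsilon_j\to0^+$, the disc $B$ contains no
Orr-Sommerfeld eigenvalue. Then for $c\in B$ the equation
$T_{\epsilon_j,c}\,\phi=f$ has a unique solution $\phi_j(y,c)$ satisfying
\eqref{bcOS}. It is continuous in $(y,c)$ and holomorphic in $c$, because the
unknown initial values $\phi''(0)$, $\phi'''(0)$ solve a nonsingular $2\times2$
linear system with holomorphic coefficients. By the maximum modulus principle,
\[
M_j=\max_{[0,1]\times B}|\phi_j|
\]
is attained at a point $(y_j,c_j)$ with $c_j\in\partial B$.

If a subsequence of $M_j$ were bounded, Lemma \ref{compact} applied to
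$\phi_j(\cdot,c^0)$ would contradict \eqref{nosol}. Hence $M_j\to\infty$. Pass
to a subsequence with $c_j\to c\in\partial B$, and apply Lemma \ref{compact} to
$\phi_j(\cdot,c_j)/M_j$ with $f_j=f/M_j\to0$. The limit satisfies \eqref{bcR},
$T_{0,c}\,\phi=0$ and $\max|\phi|=1$. So $c\in\partial B$ is a Rayleigh
eigenvalue, contrary to the choice of $B$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of the claim in Remark \ref{band} 3)]
We use the Sturm comparison argument from the appendix of \cite{LL11}. Since
$D(\alpha,0)$ is continuous and is negative just below $\alpha_*$, it suffices
to exclude a zero $\alpha\in(0,\alpha_*)$. At such a zero, $L$ has a real
Dirichlet eigenfunction $w$ with eigenvalue $-\alpha^2$. It is orthogonal to
$\phi_*>0$, so it vanishes somewhere in $(0,1)$. Reflecting about $y=\frac12$
and changing sign if necessary, we may assume that $w>0$ on $(0,z)$ and $w(z)=0$
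for some $z\le\frac12$. Then $w'(0)>0>w'(z)$, and $V<0$ on $[0,z)$. Integrating
$(Vw'-V'w)'=\alpha^2Vw$ gives
\[
0<V(z)w'(z)-V(0)w'(0)=\alpha^2\int_0^zVw\,dy<0,
\]
which is impossible.
\end{proof}

\end{document}
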